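\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\RNC}{\mathrm{RNC}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Connected orientations and dijoins in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
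\maketitle

\begin{abstract}
To a graph $G$ and an integer $k$ we attach a square matrix whose determinant
detects exactly the $k$-arc-connected orientations of $G$, and which continues
to do so when its variables do not commute. It follows that, for costs given in
unary, a cheapest $k$-arc-connected orientation can be found in deterministic
$\NC$.

We obtain $\NC$ algorithms for the orientation theorem of Nash-Williams, for
minimum dijoins, and for minimum feedback arc sets in planar digraphs.
\end{abstract}

\section{Introduction}
{\bf Notation:}
We fix a loopless multigraph $G=(V,E)$ with $n\ge2$ vertices and $m$ edges, and
an integer $k\ge1$. An orientation is a map $h:E\to V$ which assigns to each edge
one of its ends, the head. We call it $k$-connected if at least $k$ arcs leave
every nonempty proper subset of $V$. Costs and weights are nonnegative integers
written in unary. If $c(e,v)$ is the cost of directing $e$ towards $v$, then
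$c(h):=\sum_e c(e,h(e))$. A problem is in $\NC^i$ if uniform circuits of
polynomial size and depth $O(\log^i)$ solve it.

The existence of $k$-connected orientations was settled by Nash-Williams
\cite{NW}. Finding a cheapest one is a submodular flow problem in the sense of
Edmonds and Giles \cite{EG}, as was shown by Frank \cite{Fr}. Together these
results give:

\begin{theorem}\label{known}
The graph $G$ has a $k$-connected orientation if and only if it is
$2k$-edge-connected. A cheapest one can be found in polynomial time.
\end{theorem}

The case $k=1$ already contains the minimum dijoin problem of Lucchesi and
Younger \cite{LY}, and hence the feedback arc set problem in planar digraphs.
For faster sequential algorithms see \cite{Ga,IK}.

Much less is known in parallel. For $k=1$ and without costs there are the
algorithms of Atallah \cite{At} and Vishkin \cite{Vi}. Frank and Tardos
\cite{FT} reduce the general problem to matroid intersection, but matroids given
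only by an independence oracle admit no algorithm of polylogarithmic depth
\cite{KUW}. The parallel algorithms for matroid intersection start from a linear
representation. This applies to the randomized algorithm of \cite{NSV} and to
the quasi-$\NC$ algorithm of \cite{GT}. Recently Chatterjee, Ghosh, Gurjar, Raj
and Thierauf \cite{CGGRT} placed bipartite matching and the noncommutative rank
of a linear matrix in $\NC$; see also \cite{KS}. To apply any of these results to
orientations one needs a matrix. Connectivity \emph{from a root} has
well-known determinantal tests (see for instance \cite{CLL}). Here, however, one
orientation has to be connected both from the root and towards it, and a product
of two such tests is no longer linear in the choice made at an edge. To our
knowledge no algorithm of polylogarithmic depth, not even a randomized one, was
known for cheapest $k$-connected orientations or for minimum dijoins.

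We merge the two tests by using circulations whose values are matrices of rank
at most one. Fix a reference orientation of $G$. Put $\epsilon(v,e)=1$ if $v$ is
the tail of $e$, $\epsilon(v,e)=-1$ if $v$ is its head, and $\epsilon(v,e)=0$
otherwise.

\begin{definition}
Let $K$ be a skew field. Columns $a_e\in K^{k\times1}$ and rows
$b_e\in K^{1\times k}$, indexed by $e\in E$, form a \emph{balanced pair} $(a,b)$
if
\[ \sum_{e\in E}\epsilon(v,e)\,a_eb_e=0\qquad\mbox{for all }v\in V. \]
\end{definition}

A balanced pair belongs to the undirected graph, so it can be used to test all
orientations at once. This leads to our main result:

\begin{theorem}\label{main}
Given $G$, $k$ and costs $c$, one can decide in $\NC^2$ whether $G$ has a
$k$-connected orientation and compute the least cost of one. A cheapest
$k$-connected orientation can be found in $\NC^3$.
\end{theorem}

Note that $k$ is part of the input. The first statement comes from the
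equivalence (i)$\iff$(v) of Theorem \ref{equiv}. Its new ingredients are Lemmas
\ref{sound} and \ref{complete}, and the matrix $Q_c$ of \ref{cons}. The
deterministic rank test in \ref{test} is a form of the theorem of \cite{CGGRT};
we include a proof.

In Section \ref{search} we pass from the optimal value to an optimal orientation.
The method there is the girth doubling of Fenner, Gurjar and Thierauf \cite{FGT},
used adaptively as by Goldwasser and Grossman \cite{GG}. Ghosh, Gurjar and Raj
\cite{GGR} give a reduction of this kind for matroid intersection. Mixed graphs,
dijoins and feedback arc sets are treated in \ref{appl}.

In a $k$-connected orientation at least $k$ arcs leave every vertex, so there is
none if $m<kn$. From now on we assume $m\ge kn$.

\section{The matrix $Q_c$}
\subsection{Balanced pairs}
For $S\subseteq V$ let $E_S$ be the set of edges with at least one end in $S$,
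and write $E_v$ for $E_{\{v\}}$. For $d\in\Z^V$ put $d(S)=\sum_{v\in S}d_v$. We
consider the set
\[ \Dcal:=\{\,d\in\Z^V \;:\; d(V)=m,\quad d(S)\le|E_S|-k
   \ \mbox{ for all }\emptyset\ne S\subsetneq V\,\}. \]
Any map $h:E\to V$, whether or not it is an orientation, has a degree vector
$d^h$ given by $d^h_v=|h^{-1}(v)|$. The following is standard.

\begin{lemma}\label{degrees}
An orientation $h$ is $k$-connected if and only if $d^h\in\Dcal$. Every
$d\in\Dcal$ is the degree vector of an orientation.
\end{lemma}
\begin{proof}
The number of arcs leaving $S$ is $|E_S|-d^h(S)$. This gives the first claim.
For $d\in\Dcal$ we have $d_v=m-d(V\setminus\{v\})\ge k$, and $d(S)\le|E_S|$ for
all $S$. By Hall's theorem we can give $d_v$ edges of $E_v$ to each vertex $v$
without using an edge twice. As $d(V)=m$, all edges are used.
\end{proof}

Fix a vertex $r$. Let $(a,b)$ be a balanced pair over $K$. We take scalar
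unknowns $f_e$ for $e\in E$ and a column $\lambda_v$ of $k$ unknowns for each
$v\in V$, and we put
\[ \alpha_v:=\sum_{e}\epsilon(v,e)\,a_ef_e \qquad\mbox{and}\qquad
   \beta_{v,e}:=f_e-b_e\lambda_v\quad(e\in E_v). \]
Thus $\alpha_v$ consists of $k$ linear forms, and $\sum_v\alpha_v=0$. Linear
forms are combined with coefficients on the left, and solutions form right vector
spaces.

\begin{lemma}\label{sound}
Let $(a,b)$ be a balanced pair over a skew field $K$, and let $h:E\to V$ be any
map. For each edge $e$ let $\gamma_e$ be a linear combination of the forms
$\beta_{h(e),e'}$ with $e'\in E_{h(e)}$. If the system
\begin{equation}\label{system}
 \lambda_r=0,\qquad \alpha_v=0\quad(v\ne r),\qquad \gamma_e=0\quad(e\in E)
\end{equation}
has only the trivial solution, then $d^h\in\Dcal$.
\end{lemma}
\begin{proof}
The system has $m+kn$ equations and as many unknowns, so its forms are linearly
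independent. Let $\emptyset\ne S\subsetneq V$ and choose $u\notin S$. Since
$\sum_v\alpha_v=0$, the forms $\alpha_v$ with $v\ne u$ are another basis of the
space spanned by the $\alpha_v$ with $v\ne r$. Hence the $k|S|+d^h(S)$ forms
\[ \alpha_v\quad(v\in S),\qquad \gamma_e\quad(h(e)\in S) \]
are independent. They involve only the $|E_S|+k|S|$ unknowns $f_e$ $(e\in E_S)$
and $\lambda_v$ $(v\in S)$. For every $\xi\in K^k$ they vanish at $f_e=b_e\xi$,
$\lambda_v=\xi$, because the pair is balanced. As $S$ is not empty, these
solutions form a space of dimension $k$. Therefore
$k|S|+d^h(S)\le|E_S|+k|S|-k$.
\end{proof}

For the converse we use the branching theorem of Edmonds \cite{Ed}: if at least
$k$ arcs of a digraph leave every nonempty vertex set not containing $u$, then
there are $k$ arc-disjoint spanning arborescences directed towards $u$. The
proof imitates, with matrices, the way in which a stationary distribution turns
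a Markov chain into a circulation.

\begin{lemma}\label{complete}
Let $h$ be a $k$-connected orientation. There is a balanced pair over $\Q$ for
which the system \eqref{system}, with $\gamma_e=\beta_{h(e),e}$, has only the
trivial solution.
\end{lemma}
\begin{proof}
Reversing the reference direction of $e$ while changing the sign of $a_e$ has no
effect. So we may take $h$ as the reference orientation. Let $\bar h(e)$ be the
tail of $e$. For arbitrary $p_e\in\Q^{k\times1}$ and $b_e\in\Q^{1\times k}$
define a $kn\times kn$ matrix $\Delta$ by
\[ (\Delta\lambda)_v=\sum_{\bar h(e)=v}p_eb_e\,(\lambda_{h(e)}-\lambda_v). \]
Let $\Delta_u$ arise by deleting the block row and the block column of $u$.

The determinant of $\Delta_u$ is a nonzero polynomial in $(p,b)$. Indeed, take
$k$ arc-disjoint spanning arborescences directed towards $u$. Let
$p_e=b_e^{T}$ be the $i$-th unit vector on the arcs of the $i$-th arborescence,
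and zero on the remaining arcs. After reordering, $\Delta_u$ is a direct sum of
$k$ triangular matrices with diagonal entries $-1$.

We may therefore choose $(p,b)$ so that all $\Delta_u$ are invertible. The
constant families $\lambda$ lie in the kernel of $\Delta$, so $\Delta$ has corank
exactly $k$. Let $\Pi=(\Pi_v)_{v\in V}$ be a $k\times kn$ matrix whose rows are a
basis of the left kernel. Every block $\Pi_u$ is invertible. Otherwise a nonzero
vector of the left kernel would vanish in block $u$, and would give a nonzero
vector in the left kernel of $\Delta_u$.

Put $a_e:=\Pi_{\bar h(e)}\,p_e$. Block column $v$ of the equation $\Pi\Delta=0$
reads
\[ \sum_{h(e)=v}a_eb_e=\sum_{\bar h(e)=v}a_eb_e , \]
so $(a,b)$ is balanced. A solution of \eqref{system} has
$f_e=b_e\lambda_{h(e)}$, and hence for $v\ne r$
\[ 0=\alpha_v=\sum_{\bar h(e)=v}a_eb_e\lambda_{h(e)}
   -\sum_{h(e)=v}a_eb_e\lambda_v=\Pi_v\,(\Delta\lambda)_v . \]
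Since $\lambda_r=0$ and $\Delta_r$ is invertible, we get $\lambda=0$, and then
$f=0$.
\end{proof}

\subsection{Construction of $Q_c$}\label{cons}
Let $A$ be the $k(n-1)\times m$ matrix whose column $e$ is
$(\epsilon(v,e)a_e)_{v\ne r}$, and let $B$ be the $m\times k$ matrix with rows
$b_e$. The pair $(a,b)$ is balanced if and only if $AB=0$. To obtain a matrix in
unconstrained variables we describe the column space of $B$ by equations.

Our \emph{variables} are the entries of the $a_e$, the entries of an
$(m-kn)\times m$ matrix $C$, and elements $y_{e,v,e'}$ for $e\in E$, $v\in V$ and
$e'\in E_v$. Our \emph{unknowns} are vectors $f$ and $g^v$ $(v\ne r)$, each
indexed by $E$. We set $g^r:=0$ and
\[ \rho_{e,v}:=\sum_{e'\in E_v}y_{e,v,e'}\,(f_{e'}-g^v_{e'}). \]
All our matrices contain the rows of the linear forms
\begin{equation}\label{common}
 Af,\qquad Ag^v\quad(v\ne r),\qquad Cg^v\quad(v\ne r).
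\end{equation}
These are $k(n-1)+(n-1)(m-k)=mn-m$ forms in $mn$ unknowns.

For a map $h:E\to V$ let $Q^h$ be the square matrix with the rows \eqref{common}
and the rows $\rho_{e,h(e)}$ for $e\in E$. For $c:E\times V\to\N\cup\{\infty\}$
let $Q_c$ be the square matrix with the rows \eqref{common} and the rows
\[ \sum_{v\in V}t^{c(e,v)}\rho_{e,v}\qquad(e\in E). \]
Here $t$ is a central indeterminate, and $t^\infty=0$. Finally we put
\[ \mu(c):=\min\{\,c(h)\;:\;h:E\to V,\ d^h\in\Dcal\,\}\ \in\N\cup\{\infty\}. \]
We call $c$ an \emph{orientation cost} if $c(e,v)$ is finite exactly when $v$ is
an end of $e$. In this case $\mu(c)$ is the least cost of a $k$-connected
orientation, by Lemma \ref{degrees}. The more general functions $c$ are needed in
Section \ref{search}.

\subsection{Properties of $Q^h$ and $Q_c$}
All skew fields below contain $\Q$.

\begin{proposition}\label{Qh}
For a map $h:E\to V$ the following conditions are equivalent:\\
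\begin{tabular}{ll}
(i) & $d^h\in\Dcal$.\\
(ii) & $Q^h$ is invertible for some rational values of the variables.\\
(iii) & $Q^h$ is invertible for some values of the variables in a skew field.
\end{tabular}
\end{proposition}
\begin{proof}
Assume (i). By Lemma \ref{degrees} there is a $k$-connected orientation $h'$ with
$d^{h'}=d^h$. Choose a permutation $\sigma$ of $E$ with $h'(\sigma e)=h(e)$. Set
$y_{e,h(e),\sigma e}=1$ and all other $y$ equal to zero. Take the pair $(a,b)$
which Lemma \ref{complete} provides for $h'$. The rows of $A$ are independent,
being part of the invertible system \eqref{system}. The matrix $B$ has rank $k$.
Indeed, if $B\xi=0$, then $f=0$, $\lambda_r=0$ and $\lambda_v=\xi$ $(v\ne r)$
solve \eqref{system}, so $\xi=0$. Thus the column space of $B$ has codimension
$m-kn$ in $\ker A$, and we can choose $C$ so that it equals $\ker A\cap\ker C$.
A vector in the kernel of $Q^h$ now has $g^v=B\lambda_v$, where $\lambda_r=0$ and
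$(f,\lambda)$ solves \eqref{system} for $h'$. So it is zero. This proves (ii),
and (ii) implies (iii).

Assume (iii). The $m-k$ rows of $A$ and $C$ are then independent, so
$\ker A\cap\ker C$ has dimension $k$. Let the columns of $B$ be a basis of it.
Then $(a,b)$ is balanced. The substitution $g^v=B\lambda_v$ is injective, and it
turns $\rho_{e,h(e)}$ into a combination $\gamma_e$ of the forms
$\beta_{h(e),e'}$. It sends solutions of \eqref{system} to the kernel of $Q^h$.
Lemma \ref{sound} now gives (i).
\end{proof}

Costs are handled by the usual expansion of a power series matrix into a block
Toeplitz matrix; for skew fields compare Oki \cite{Ok}. Let $K$ be a skew field
and $R=K[[t]]$. Every nonzero element of $R$ is a unit times a power of $t$. So
row and column operations bring any matrix over $R$ into diagonal form, with
entries $t^{j_i}$ where $j_i\in\N\cup\{\infty\}$. For an $s\times s$ matrix $M$
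put
\[ \ell(M):=\dim_K\big(R^s/(\mbox{left span of the rows of }M)\big)=\sum_i j_i . \]
If $K$ is commutative, then $\ell(M)=\ord_t\det M$.

\begin{lemma}\label{row}
Fix all rows of $M$ but one, and write $\ell(\rho)$ for the value of $\ell(M)$
when the remaining row is $\rho$. Then
$\ell(\rho+\rho')\ge\min(\ell(\rho),\ell(\rho'))$ and
$\ell(t^j\rho)=j+\ell(\rho)$.
\end{lemma}
\begin{proof}
The quotient of $R^s$ by the fixed rows is isomorphic to $R^i\oplus X$, where
$i\ge1$ and $\dim_KX<\infty$. If $i\ge2$, then $\ell(\rho)$ is always infinite.
If $i=1$, let $\phi:R^s\to R$ be the projection onto the free summand. Then
$\ell(\rho)=\dim_KX+\ord_t\phi(\rho)$, and both claims follow.
\end{proof}

\begin{proposition}\label{Qc}
For all values of the variables in any skew field we have $\ell(Q_c)\ge\mu(c)$.
Equality holds for some rational values.
\end{proposition}
\begin{proof}
Applying Lemma \ref{row} to the last $m$ rows in turn, we get
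\[ \ell(Q_c)\ge\min_{h:E\to V}\big(c(h)+\ell(Q^h)\big). \]
The entries of $Q^h$ lie in $K$. So $\ell(Q^h)$ is zero if $Q^h$ is invertible,
and infinite otherwise. The inequality follows from Proposition \ref{Qh}.

If $\mu(c)$ is finite, let $h$ attain it. Choose rational values which make $Q^h$
invertible. The variables $y_{e,v,e'}$ with $v\ne h(e)$ do not occur in $Q^h$,
and we set them to zero. Then $\det Q_c=t^{c(h)}\det Q^h$.
\end{proof}

For $W\in\N$ let $Q_{c,W}$ be the square matrix of size $(W+1)mn$ whose rows are
the coefficient vectors of $t^j\rho \bmod t^{W+1}$, where $0\le j\le W$ and
$\rho$ runs through the rows of $Q_c$. Its entries are affine linear in the
variables, with integer coefficients. For given values of the variables its
corank is $\sum_i\min(j_i,W+1)$, where the $j_i$ are the exponents of $Q_c$.
Hence
\begin{equation}\label{trunc}
 \ell(Q_c)\le W\iff \operatorname{corank}(Q_{c,W})\le W .
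\end{equation}

\subsection{The test matrix $\Theta$}\label{test}
Let $L=L_1+x_2L_2+\dots+x_pL_p$, where the $L_i$ are integer $N\times N$
matrices. Put
\[ \dfc(L):=\max_{U\subseteq\Q^N}\Big(\dim U-\dim\sum_{i=1}^pL_iU\Big), \]
the maximum being taken over all subspaces. At every rational point the corank of
$L$ is at least $\dfc(L)$. We need the following theorem of Fortin and
Reutenauer, which rests on Cohn's theory of free skew fields.

\begin{lemma}[\cite{FR}]\label{free}
The corank of $L$ over the free skew field on $x_2,\dots,x_p$ over $\Q$ equals
$\dfc(L)$.
\end{lemma}

The condition $\dfc(L)\le W$ involves all subspaces $U$, but a single explicit
matrix decides it. The proof uses the Wronskian argument for subspace designs
\cite{GK}, as in \cite{CGGRT,KS}.

\begin{lemma}\label{wronski}
From $L$ and $W\le N$ one can compute in $\NC^2$ an integer matrix $\Theta(L,W)$
which is injective if and only if $\dfc(L)\le W$.
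\end{lemma}
\begin{proof}
Append to $L$ another $W$ rows filled with distinct new variables, and keep the
notation $L_1,\dots,L_p$ for the coefficient matrices. For $U\ne0$ this increases
$\dim\sum L_iU$ by $W$. So we have to decide whether $\dim U>\dim\sum L_iU$ for
some $U$.

Put $Z=(\Q^N)^p$ and $s=\dim Z$. Let $\phi_1,\dots,\phi_p$ be the projections of
$Z$, let $\phi_{p+1}$ be their sum, and let $\phi_0=\sum_{i=1}^pL_i\phi_i$. Set
$w_0=p$, $w_j=ps$ for $1\le j\le p+1$, and $q=(p+1)s+1$. For a subspace
$Y\subseteq Z$ put
\[ \delta(Y):=q\dim Y-\sum_{j=0}^{p+1}w_j\dim\phi_jY
   =(\dim Y-p\dim\phi_0Y)-s\,\eta(Y), \]
where $\eta(Y)=p\sum_{j=1}^{p+1}\dim\phi_jY-(p+1)\dim Y$.

Any $p$ of the maps $\phi_1,\dots,\phi_{p+1}$ are jointly injective. Adding the
$p+1$ resulting inequalities gives $\eta(Y)\ge0$. If $\eta(Y)\ge1$, then
$\delta(Y)\le0$. If $\eta(Y)=0$, then $Y=\phi_1Y\times\dots\times\phi_pY$, and the
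spaces $\phi_1Y,\dots,\phi_{p+1}Y$ all have the same dimension. The last of them
is the sum of the others, so $Y=U^p$ for some $U$. Finally
$\delta(U^p)=p\,(\dim U-\dim\sum L_iU)$ for every $U$. Thus we have to decide
whether $\delta(Y)>0$ for some $Y$.

Put $\kappa=(p+2)s$ and $D=\kappa s+1$. Let $\Theta$ be the matrix of the map
\[ F\longmapsto\big(\phi_jF \bmod (z-j)^{w_jD}\big)_{0\le j\le p+1} \]
on the polynomials $F\in Z[z]$ of degree less than $qD-\kappa$. We use powers of
$z$ in the source and powers of $z-j$ in the target. The matrix has polynomial
size. Its entries are entries of the $\phi_j$ multiplied by numbers
$\binom il j^{\,i-l}$, so it can be computed in $\NC^2$.

Suppose $\delta(Y)\ge1$. The polynomials with coefficients in $Y$ form a space of
dimension $(qD-\kappa)\dim Y$. Its image has dimension at most
$D\sum w_j\dim\phi_jY$. The difference is $D\delta(Y)-\kappa\dim Y>0$, so
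$\Theta$ is not injective.

Conversely, let $F\ne0$ be in the kernel. Let $Y$ be the span of its coefficients
and $\nu=\dim Y$. In any basis of $Y$ the $\nu$ coordinates of $F$ are linearly
independent polynomials. Their Wronskian is therefore nonzero. It has degree less
than $\nu(qD-\kappa)$, and a change of basis multiplies it by a nonzero constant.
Given $j$, we can choose the basis so that $\dim\phi_jY$ of the coordinates are
divisible by $(z-j)^{w_jD}$. So the Wronskian vanishes at $j$ to order at least
\[ (w_jD-s)\dim\phi_jY\ \ge\ w_jD\dim\phi_jY-s\nu . \]
Summing over $j$ gives $D\sum w_j\dim\phi_jY-\kappa\nu<\nu(qD-\kappa)$, that is,
$\delta(Y)>0$.
\end{proof}

\begin{theorem}\label{equiv}
For $c:E\times V\to\N\cup\{\infty\}$ and $W\in\N$ the following conditions are
equivalent:\\
\begin{tabular}{ll}
(i) & $\mu(c)\le W$.\\
(ii) & With commuting variables, $\det Q_c$ is not divisible by $t^{W+1}$.\\
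(iii) & $\dfc(Q_{c,W})\le W$.\\
(iv) & $\ell(Q_c)\le W$ for some values of the variables in a skew field.\\
(v) & The integer matrix $\Theta(Q_{c,W},W)$ is injective.
\end{tabular}
\end{theorem}
\begin{proof}
Proposition \ref{Qc} gives (iv)$\implies$(i)$\implies$(ii). If (ii) holds, then
$\ell(Q_c)\le W$ at some rational point, and (iii) follows from \eqref{trunc}.
Lemma \ref{free} and \eqref{trunc} give (iii)$\implies$(iv). Lemma \ref{wronski}
gives (iii)$\iff$(v).
\end{proof}

\begin{corollary}\label{value}
The number $\mu(c)$ can be computed in $\NC^2$.
\end{corollary}
\begin{proof}
The rank of an integer matrix can be computed in $\NC^2$ \cite{Mul}. We test (v)
in parallel for all $W$ up to the sum of the finite values of $c$. If every test
fails, then $\mu(c)=\infty$.
\end{proof}

\subsection{Further remarks}
The determinant records every attainable cost, not only the least one.

\begin{proposition}\label{exact}
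Given $G$, $k$, an orientation cost $c$ and a number $W$, one can decide in
$\RNC^2$ whether some $k$-connected orientation has cost exactly $W$.
\end{proposition}
\begin{proof}
We have $\det Q_c=\sum_ht^{c(h)}\det Q^h$, where $h$ runs through the
orientations. For each edge $e$, every monomial of $\det Q^h$ contains exactly
one variable $y_{e,v,e'}$, and this variable has $v=h(e)$. So different $h$ do not
cancel. By Proposition \ref{Qh} the coefficient of $t^W$ is nonzero exactly when
the required orientation exists. This coefficient has degree at most $mn$. We
evaluate it at a random point with coordinates in $\{1,\dots,2mn\}$.
\end{proof}

\begin{remark}
The circuits of Corollary \ref{value} have polynomial size, but the exponent is
large and we have not tried to reduce it. The randomized test needs only the
matrix $Q_c$, which has size $mn$.
\end{remark}

\begin{question}
Is there a similar matrix for every submodular flow problem whose crossing
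submodular function is a linear rank function minus a constant?
\end{question}

\section{Cheapest orientations and dijoins}\label{search}
In \ref{pot} and \ref{iso} we assume $\Dcal\ne\emptyset$. For an orientation cost
$c$ we denote by $\Opt(c)$ the set of cheapest $k$-connected orientations. We
write $\one_v$ for the unit vector of $v$.

\subsection{Potentials}\label{pot}
A function $\psi:\Z^V\to\R\cup\{\infty\}$ is M-convex if it has the following
property. Whenever $\psi(x)$ and $\psi(x')$ are finite and $x_u>x'_u$, there is a
$v$ with $x_v<x'_v$ and
\[ \psi(x)+\psi(x')\ge\psi(x-\one_u+\one_v)+\psi(x'+\one_u-\one_v). \]
All our functions are finite on a finite nonempty set. We use three known facts.

\smallskip\noindent
\begin{tabular}{lp{13.6cm}}
(M1) & $\Dcal$ is the set of integer points of an integral base polyhedron
\cite{Fr,Fu}. Equivalently, the function which is $0$ on $\Dcal$ and $\infty$
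elsewhere is M-convex. The same then holds for $-\Dcal$.\\
(M2) & Infimal convolution and the addition of a linear function preserve
M-convexity \cite[Theorem 6.13]{Mur}.\\
(M3) & A point $x$ with $\psi(x)<\infty$ minimizes an M-convex function $\psi$ if
and only if $\psi(x)\le\psi(x+\one_u-\one_v)$ for all $u,v$
\cite[Theorem 6.26]{Mur}.
\end{tabular}

\begin{lemma}\label{levels}
Let $\pi\in\R^V$. The set of minimizers of $\pi\cdot d$ on $\Dcal$ depends only
on the weak order which $\pi$ induces on $V$. If $X$ is a level set of $\pi$, then
all minimizers have the same value $d(X)$.
\end{lemma}
\begin{proof}
By (M1)--(M3), $d\in\Dcal$ is a minimizer if and only if $\pi_u\ge\pi_v$ whenever
$d+\one_u-\one_v\in\Dcal$. This proves the first claim. Adding a small positive
constant to $\pi$ on $X$ keeps the weak order, and hence the set of minimizers.
This proves the second.
\end{proof}

Optimal potentials for submodular flows are classical \cite{Fr}. We need to find
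one without knowing an optimal orientation.

\begin{proposition}\label{potential}
Given an orientation cost $c$, one can compute in $\NC^2$ a vector $\pi\in\Z^V$
such that a $k$-connected orientation $h$ lies in $\Opt(c)$ if and only if both of
the following hold:\\
\begin{tabular}{ll}
(i) & For every edge $e$, the head $h(e)$ minimizes $c(e,v)-\pi_v$ over the ends
$v$ of $e$.\\
(ii) & $d^h$ minimizes $\pi\cdot d$ on $\Dcal$.
\end{tabular}
\end{proposition}
\begin{proof}
Put $\psi(x):=\min\{c(h):h\mbox{ an orientation},\ d^h-x\in\Dcal\}$, so that
$\psi(0)=\mu(c)$. For an edge $e$, the function with value $c(e,v)$ at $\one_v$
for the two ends $v$, and value $\infty$ elsewhere, is M-convex. The function
$\psi$ is the infimal convolution of these $m$ functions and of the function
attached to $-\Dcal$ in (M1). So $\psi$ is M-convex.

We can compute $l(u,v):=\psi(\one_u-\one_v)-\psi(0)$ for all $u\ne v$ by
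Corollary \ref{value}. Indeed, an orientation $h$ with
$d^h-\one_u+\one_v\in\Dcal$ has an edge $e$ with head $u$. Sending $e$ to $v$
instead gives a map with exactly this degree vector. Let $c^e$ agree with $c$ on
the other edges, and put $c^e(e,v)=c(e,u)$ and $c^e(e,v')=\infty$ for $v'\ne v$.
Then $\psi(\one_u-\one_v)=\min_{e\in E_u}\mu(c^e)$.

We have $l(u,u)=0$ and $l(u,w)\le l(u,v)+l(v,w)$. For $v\notin\{u,w\}$ the
inequality is the exchange property applied to $x=\one_u-\one_v$,
$x'=\one_v-\one_w$ and $u$; otherwise it is trivial. Hence
$\pi_u:=\min_wl(u,w)$ is finite and satisfies $\pi_u-\pi_v\le l(u,v)$. By (M2) and
(M3) the function $\psi(x)-\pi\cdot x$ is minimal at $0$. Taking $x=d^h-d$, we
get
\[ \big(c(h)-\pi\cdot d^h\big)+\pi\cdot d\ \ge\ \mu(c) \]
for all orientations $h$ and all $d\in\Dcal$. Equality holds for $h\in\Opt(c)$ and
$d=d^h$. So $\mu(c)$ is the sum of the separate minima of the two terms.
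Conditions (i) and (ii) say that $h$ and $d^h$ attain these minima.
\end{proof}

With this $\pi$ we define three objects. Let $F(c)$ be the set of edges $e$ for
which $c(e,v)-\pi_v$ is the same at both ends. Let $\Pcal(c)$ be the partition of
$V$ into the level sets of $\pi$. Finally, let $\hat\pi_v$ be the number of
distinct values of $\pi$ below $\pi_v$, and for an end $v$ of $e$ put
\[ \hat c(e,v):=\hat\pi_v+
 \begin{cases}0&\mbox{if $v$ minimizes $c(e,v)-\pi_v$ over the ends of $e$,}\\
              1&\mbox{otherwise.}\end{cases} \]
The finite values of the orientation cost $\hat c$ are at most $n$. The number
$\hat c(h)$ is $\hat\pi\cdot d^h$ plus the number of edges violating (i). So
Lemma \ref{levels} and Proposition \ref{potential} give
\begin{equation}\label{compress}
 \Opt(\hat c)=\Opt(c).
\end{equation}

\subsection{Finding a cheapest orientation}\label{iso}
For $F\subseteq E$ and a partition $\Pcal$ of $V$, let $(\Pcal,F)$ be the
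multigraph obtained from $(V,F)$ by identifying the vertices of each class. Loops
are kept, and count as cycles of length one. When we traverse a closed trail
$\Gamma$ of $(\Pcal,F)$, each of its edges runs from an end $e^-\in V$ to an end
$e^+\in V$. For an orientation cost $w$ put
\[ w[\Gamma]:=\sum_{e\in\Gamma}\big(w(e,e^+)-w(e,e^-)\big). \]
On $F(c)$ these differences are differences of $\pi$ if $w=c$, and of $\hat\pi$ if
$w=\hat c$. Therefore
\begin{equation}\label{zero}
 c[\Gamma]=\hat c[\Gamma]=0\qquad\mbox{for every closed trail $\Gamma$ of }
 (\Pcal(c),F(c)).
\end{equation}
The next lemma is essentially in \cite{FGT} and \cite{GG}.

\begin{lemma}\label{cycles}
Suppose $(\Pcal,F)$ has no cycle of length less than $g$. Then one can compute in
$\NC^2$ an orientation cost $w$, with finite values $O(m^5)$, such that
$w[\Gamma]\ne0$ for all cycles $\Gamma$ of length less than $2g$.
\end{lemma}
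\begin{proof}
Cut such a cycle into at most four pieces of length at most $\lceil g/2\rceil$.
Each piece is one edge followed by a path of length less than $g/2$. Such a path
is the unique shortest path between its ends. So the cycle is determined by a
sequence of at most four directed edges. Hence there are at most $(2m+1)^4$ such
cycles, and we can list them by computing all shortest paths.

Number the edges $e_1,\dots,e_m$. For $j\ge1$ let $w_j$ assign the cost
$(2^i\bmod j)$ to the reference direction of $e_i$, and the cost $0$ to the other
direction. Modulo $j$, the number $w_j[\Gamma]$ is congruent to a sum
$\sum_{e_i\in\Gamma}\pm2^i$. This sum is independent of $j$, nonzero, and smaller
than $2^{m+1}$ in absolute value. The product of these sums over the listed
cycles is smaller than $2^J$ in absolute value, where $J=(m+1)(2m+1)^4$. Since
$\operatorname{lcm}(1,\dots,J)\ge2^J$ for $J\ge7$, some $j\le J$ does not divide
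the product. We try all $j\le J$ in parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is Corollary \ref{value}. For the second put $c_0=c$,
$F_0=F(c)$ and $\Pcal_0=\Pcal(c)$. Suppose that $H_i:=(\Pcal_i,F_i)$ has no cycle
of length less than $2^i$, which is trivially true for $i=0$. Let $w$ be the cost
given by Lemma \ref{cycles} for $H_i$ and $g=2^i$, and let $\omega$ be its largest
finite value. Put
\[ c_{i+1}:=(m\omega+1)\,\hat c_i+w,\qquad F_{i+1}:=F_i\cap F(c_{i+1}), \]
and let $\Pcal_{i+1}$ be the common refinement of $\Pcal_i$ and $\Pcal(c_{i+1})$.
By \eqref{compress} we have $\Opt(c_{i+1})\subseteq\Opt(c_i)$. The finite values
of $c_{i+1}$ are $O(nm^6)$, independently of $i$. So each round is in $\NC^2$.

Let $\Gamma$ be a cycle of $H_{i+1}$. It is a closed trail in $H_i$, in
$(\Pcal(c_i),F(c_i))$, and in $(\Pcal(c_{i+1}),F(c_{i+1}))$. By \eqref{zero} both
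$\hat c_i[\Gamma]$ and $c_{i+1}[\Gamma]$ vanish, so $w[\Gamma]=0$. A closed trail
of $H_i$ which is not a cycle contains two edge-disjoint cycles, and so has
length at least $2^{i+1}$. A cycle of $H_i$ with $w[\Gamma]=0$ also has length at
least $2^{i+1}$, by the choice of $w$. Thus $H_{i+1}$ has no cycle of length less
than $2^{i+1}$.

We stop at the first $i$ with $2^i>m$. Then $H_i$ is a forest. We claim that
$\Opt(c_i)$ has just one element. Let $h,h'\in\Opt(c_i)$. Both lie in $\Opt(c_j)$
for every $j\le i$. By Proposition \ref{potential}(i) they agree outside $F_i$. By
(ii), the vectors $d^h$ and $d^{h'}$ minimize the potentials of all these $c_j$
on $\Dcal$, and hence every positive combination of these potentials. The level
sets of a general positive combination are the classes of $\Pcal_i$. By Lemma
\ref{levels}, $h$ and $h'$ therefore have equally many heads in each class. So
the edges on which they differ, directed as in $h$, enter and leave each vertex
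of $H_i$ equally often. Since $H_i$ is a forest, there are no such edges.

It remains to read off the unique element $h$ of $\Opt(c_i)\subseteq\Opt(c)$. We
have $h(e)=v$ if and only if replacing $c_i(e,v)$ by $\infty$ increases
$\mu(c_i)$. We test this for all $e$ and $v$ in parallel. There were $O(\log m)$
rounds, so the whole algorithm is in $\NC^3$.
\end{proof}

\subsection{Mixed graphs, dijoins and feedback arc sets}\label{appl}
With all costs equal to zero, Theorems \ref{known} and \ref{main} give the first
part of the following.

\begin{corollary}\label{mixed}
A $k$-connected orientation of a $2k$-edge-connected graph can be found in
$\NC^3$. If the directions of some edges are prescribed, one can find in $\NC^3$
a cheapest extension to a $k$-connected orientation, or report that there is
none.
\end{corollary}
\begin{proof}
Give each forbidden direction a cost larger than the sum of the costs of all
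allowed directions.
\end{proof}

Consider a weakly connected digraph with weights on its arcs. If no arc leaves a
nonempty proper vertex set $S$, then the arcs entering $S$ form a \emph{dicut}. A
\emph{$k$-dijoin} is a set of arcs which contains at least $k$ arcs of every
dicut. A $1$-dijoin is called a dijoin.

\begin{corollary}\label{dijoin}
One can find in $\NC^3$ a $k$-dijoin of minimum weight, or report that there is
none. The maximum number of pairwise disjoint dicuts can be computed in $\NC^2$.
\end{corollary}
\begin{proof}
We discard loops. We may assume that there are at least two vertices, and that
$k$ exceeds the number of arcs by at most one. Replace each arc $uv$ by $k$ edges
with the prescribed direction from $u$ to $v$, and one free edge. Directing the
free edge from $v$ to $u$ costs the weight of $uv$. All other allowed directions
cost nothing.

Consider an extension, and let $J$ be the set of arcs whose free edge is
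reversed. If some arc of the digraph leaves $S$, then at least $k$ prescribed
arcs leave $S$. Otherwise the arcs leaving $S$ correspond to the elements of $J$
in the dicut of $S$. So the extension is $k$-connected if and only if $J$ is a
$k$-dijoin, and its cost is the weight of $J$. The first claim follows from
Corollary \ref{mixed}. By the theorem of Lucchesi and Younger \cite{LY}, the
maximum number of disjoint dicuts is the minimum size of a dijoin. So the second
claim follows from Corollary \ref{value}.
\end{proof}

\begin{corollary}
In a planar digraph, a set of arcs of minimum weight meeting every directed cycle
can be found in $\NC^3$.
\end{corollary}
\begin{proof}
We treat the weak components separately. A plane embedding, and with it the dual
digraph, can be computed in $\NC^2$ \cite{RR}. The directed cycles correspond to
the minimal dicuts of the dual. Now apply Corollary \ref{dijoin} with $k=1$.
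\end{proof}

\end{document}
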